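\documentclass[a4paper,runningheads]{llncs}
\usepackage{fullpage,amsmath,amssymb}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\dep}{\operatorname{dep}}

\begin{document}

\title{How to Morph a Tree in Logarithmically Many Steps\\ on a Polynomial 3D Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{How to Morph a Tree on a Polynomial 3D Grid}
\institute{}
\maketitle

\begin{abstract}
We consider crossing-free three-dimensional morphs between straight-line grid drawings of a tree. Such a morph is a sequence of linear interpolations, called steps, each of which must end on the integer grid. We prove that any two planar grid drawings of an $n$-node tree are joined by a morph with $O(\log n)$ steps on a grid of polynomial volume. The best previous bound for such a grid was $O(\sqrt n\log n)$ steps. If the given drawings are themselves three-dimensional, we achieve polynomial volume with $O(n)$ steps, which is optimal. In both cases the resolution is polynomially bounded at every instant.
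\end{abstract}

\section{Introduction}\label{se:intro}

A \emph{morph} deforms one drawing of a graph continuously into another. For a viewer to follow it, the edges should stay straight and should never cross. Cairns~\cite{cairns} and Thomassen~\cite{thomassen} proved that this is possible in the plane whenever the two drawings are topologically equivalent.

Two costs are usually attached to a morph. The first is its number of \emph{steps}, a step being the linear interpolation between two drawings. In the plane, $O(n)$ steps suffice for every $n$-vertex graph, and $\Omega(n)$ steps may be needed even for a path~\cite{alamdari}. The second is its \emph{resolution}, the ratio between the largest and the smallest distance that it displays. The standard way to control the resolution is to require every step to end on an integer grid whose size is polynomial in that of the input. This was done for Schnyder drawings~\cite{schnyder} and, if edges may bend, for planar graphs~\cite{boxes}. Barrera-Cruz et al.~\cite{smallgrid} did it for arbitrary planar straight-line grid drawings of trees, with $O(n)$ steps.

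Fewer steps suffice if the morph may leave the plane. Arseneva et al.~\cite{pole} joined any two planar drawings of a tree by a crossing-free 3D morph with $O(\log n)$ steps. Their construction nests one cone per subtree and can produce exponentially large coordinates. Arseneva, Gangopadhyay, and Istomina~\cite{small3d} then asked how far the number of steps can be reduced if the resolution has to remain bounded. They obtained $O(\sqrt n\log n)$ steps on an $O(D^3\log n)\times O(D^3\log n)\times O(n)$ grid, where $D$ is the diameter of the input. This leaves an exponential gap between the two bounds on the number of steps. For trees whose given drawings are three-dimensional, $\Theta(n)$ steps are necessary and sufficient~\cite{pole}, but the algorithm places nodes arbitrarily close to each other. Morphs of general planar graphs through 3D were studied by Buchin et al.~\cite{through3d}, who used $O(n^2)$ steps and did not bound the coordinates.

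In this paper we show that a logarithmic number of steps and a polynomial grid can be had together.

We give two algorithms. The first one morphs between any two crossing-free 3D grid drawings of a tree with $O(n)$ steps on a polynomial grid. The second one, which is our main result, morphs between any two planar grid drawings of a tree with $O(\log n)$ steps on a polynomial grid. In fact, its number of steps is logarithmic in the number of leaves. The improvement over~\cite{small3d} is in the number of steps only: our polynomials have larger degree, and we have not tried to minimize it.

Both algorithms rest on the key idea of Barrera-Cruz et al.~\cite{smallgrid}: after a grid drawing is magnified by a polynomial factor, the empty space around a node can hold an entire subtree, which can then be moved there as a rigid object. The first algorithm uses this space as they do, in order to assemble a canonical drawing one node at a time. The second algorithm uses it as a \emph{passage}. One part of the tree is shrunk, is threaded through the empty space of another part, and is enlarged again. This disentangles the two parts, which are then handled recursively and in parallel. Since the shrinking is undone before the recursion starts, its polynomial cost is paid once, and each level of the recursion costs only a constant factor. From~\cite{pole} we borrow the use of heavy paths and the move that lifts a path while keeping the attached subtrees horizontal. Splitting heavy paths according to the weights of these subtrees, to save a logarithmic factor, goes back to Sleator and Tarjan~\cite{st}.

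Section~\ref{se:prelim} fixes the terminology. Sections~\ref{se:spatial} and~\ref{se:main} deal with three-dimensional and with planar input drawings, respectively. Section~\ref{se:concl} shows that the bounds on the grid yield bounds on the resolution at all times, and lists open problems.

\section{Preliminaries}\label{se:prelim}

\paragraph{Trees.} Throughout, $T$ is a tree with $n\ge 2$ nodes, rooted at an arbitrary node. A \emph{leaf} is a node without children, and $T_v$ is the subtree formed by $v$ and its descendants. A \emph{branch} at $v$ consists of $v$, of the edge from $v$ to a child $c$, and of $T_c$. Logarithms are binary.

\paragraph{Tree drawings.} A \emph{drawing} maps nodes to points of $\mathbb R^3$ and edges to the segments between them. It is \emph{crossing-free} if distinct points of the tree, whether nodes or interior points of edges, have distinct images. It is \emph{planar} if it is crossing-free and lies in the plane $z=0$. The \emph{height} of a point $(x,y,z)$ is $z$, and its \emph{projection} is $(x,y)$. A drawing with a crossing-free projection is crossing-free. In a \emph{grid drawing} all nodes are in $\mathbb Z^3$. Its \emph{size} is the least $D$ such that a translate of $\{0,\dots,D-1\}^3$ contains all nodes.

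\paragraph{Morphs.} The \emph{step} $\langle\Delta,\Delta'\rangle$ is the family of drawings $(1-t)\Delta+t\Delta'$ with $t\in[0,1]$. A \emph{$k$-step morph} $\langle\Delta_0,\dots,\Delta_k\rangle$ is the concatenation of the steps $\langle\Delta_{i-1},\Delta_i\rangle$. It is \emph{crossing-free} if every drawing of every step is. It is a \emph{grid morph of size $L$} if $\Delta_0,\dots,\Delta_k$ are grid drawings of size at most $L$.

\begin{remark}
We do not assume that the two given planar drawings are topologically equivalent.
\end{remark}

\begin{remark}
A grid drawing of size $D$ has $n\le D^3$ nodes. Hence a bound that is polynomial in $n$ and $D$ is polynomial in $D$ alone.
\end{remark}

We need two tools. Part (c) of the first one is the argument behind the Pinwheel Lemma of~\cite{smallgrid}. Variants of the second one appear in~\cite{small3d,smallgrid}.

\begin{observation}\label{ob:basic}
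(a) A convex set that contains $\Delta$ and $\Delta'$ contains every drawing of $\langle\Delta,\Delta'\rangle$.
(b) An invertible affine map carries crossing-free steps to crossing-free steps.
(c) If $\Delta$ is crossing-free and the linear part of an affine map $A$ is triangular with positive diagonal, then $\langle\Delta,A(\Delta)\rangle$ is crossing-free.
\end{observation}

\begin{proof}
Parts (a) and (b) are immediate. For (c), the map $(1-t)\,\mathrm{id}+tA$ is invertible for all $t\in[0,1]$.\qed
\end{proof}

\begin{lemma}\label{le:lattice}
Two disjoint, possibly degenerate, segments with end-points in $\mathbb Z^3$ and length at most $N$, where $N\ge1$, are at distance at least $1/N^2$.
\end{lemma}

\begin{proof}
Let the segments be $[g,g+e]$ and $[h,h+f]$. Choose a closest pair of points that includes as many end-points as possible. If it has two end-points, the distance is at least $1$. If it has one, say $h$, the distance is $|(g-h)\times e|/|e|$. If it has none, then $e$ and $f$ are not parallel and the distance is $|(g-h)\cdot(e\times f)|/|e\times f|$. These numerators are non-zero, hence at least $1$.\qed
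\end{proof}

\section{Morphs of Three-Dimensional Tree Drawings}\label{se:spatial}

In this section we carry the bottom-up strategy of~\cite{smallgrid} over to drawings in space.

The \emph{slope} of a segment is its vertical extent divided by the length of its projection. Order the children of each node arbitrarily, and let $\pre(u)$ and $\dep(u)$ be the preorder index and the depth of $u$. Consider a subtree formed by a node $v$ and its first few branches. A drawing of it is \emph{canonical} if every node $u$ has offset $(\pre(u)-\pre(v),\,0,\,\dep(u)-\dep(v))$ from $v$. Such a drawing is crossing-free, as its edges join consecutive heights and nodes of equal depth are ordered like their parents. Every point of it other than $v$ is within distance $2n$ of $v$, is at horizontal distance less than $n$ from $v$, and is joined to $v$ by a segment of slope larger than $1/n$.

Let $\Gamma$ be a crossing-free grid drawing of $T$ of size at most $D$. Let $M=2D^2$, and let $\Gamma'$ be the image of $\Gamma$ under the shear $(x,y,z)\mapsto(x+Mz,\,y+M^2z,\,z)$. Let $N\in O(D^5)$ be an integer, at least $2$, that bounds the diameter of $\Gamma'$. Set
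\[
L=2nN,\qquad \rho=2LN,\qquad V=4\rho N^2,\qquad H=2\rho VN,
\]
and let $\Lambda$ be the image of $\Gamma'$ under $(x,y,z)\mapsto(Hx,Hy,Vz)$.

We first perform the step $\langle\Gamma,\Lambda\rangle$. Then we process the non-root nodes in postorder. Let $u$ be the current node, let $v$ be its parent, and let $\bar e\in\mathbb Z^2$ be the projection of $\Gamma'(u)-\Gamma'(v)$. Choose signs $\sigma,\tau\in\{-1,1\}$ so that $\bar e$ and $(\sigma,\tau)$ lie in a common closed quadrant. We translate $T_u$ five times, so that the offset of $u$ from $v$ becomes, in turn,
\[
(L\bar e,1),\quad(\sigma L,\tau L,1),\quad(L,\tau L,1),\quad(L,0,1),\quad(\pre(u)-\pre(v),0,1).
\]
This procedure ends in a canonical drawing of $T$ and gives the following.

\begin{theorem}\label{th:spatial}
Let $\Gamma_0$ and $\Gamma_1$ be crossing-free 3D grid drawings of an $n$-node tree, each of size at most $D$. They are joined by a crossing-free grid morph with fewer than $10n$ steps and of size $O(n^2D^{40})$.
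\end{theorem}

\begin{proof}
Run the procedure on $\Gamma_0$, translate the result, and run the procedure for $\Gamma_1$ backwards. This takes $2(1+5(n-1))+1<10n$ steps. All of them end in grid drawings of size $O(HN)=O(n^2N^8)$. It remains to prove that the procedure is crossing-free. Its first step is, by Observation~\ref{ob:basic}(c).

Let $e$ and $f$ be the vectors from a node to two distinct neighbors in $\Gamma$, and let $\bar e$ and $\bar f$ be their projections after the shear. Since the entries of $e$ are smaller than $M$ in absolute value, $\bar e\ne0$. If $e$ and $f$ are parallel, then they are opposite, and so are $\bar e$ and $\bar f$. Otherwise $g=e\times f$ is a non-zero integer vector with entries smaller than $M$ in absolute value, so $\det(\bar e,\bar f)=g_3-Mg_1-M^2g_2$ is a non-zero integer. Together with Lemma~\ref{le:lattice}, this gives three facts.
\begin{enumerate}
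\item[(i)] For $\alpha\ge L$, the point $\alpha\bar e$ is at distance at least $L/N=2n$ from the ray spanned by $\bar f$.
\item[(ii)] Every edge of $\Lambda$ has slope at most $VN/H=1/(2\rho)$.
\item[(iii)] Disjoint nodes and edges of $\Lambda$ are at distance at least $V/N^2=4\rho$.
\end{enumerate}

When $u$ is about to be processed, the unprocessed nodes form a subtree $U$, which is drawn as in $\Lambda$ and has $u$ as a leaf. Each node $w$ of $U$ forms, with the branches of its processed children, a canonical drawing, which we call the \emph{flag} of $w$. The flag of $u$ is $T_u$. Only $T_u$ and the edge $vu$ move. The point of $\Lambda(vu)$ at horizontal offset $L\bar e$ from $v$ has vertical offset at most $1/4$ in absolute value, by (ii). So the moving part stays within distance $2+2n\le\rho$ of $\Lambda(vu)$ during the first translation. It stays within distance $LN+1+2n\le\rho$ of $v$ during the other four. By (iii), it can only meet the flag of $v$ and the edges of $U$ incident to $v$.

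During the first translation the horizontal offset of $u$ from $v$ is $\alpha\bar e$ with $\alpha\ge L$. By (i), the projection of the moving part meets those of the other edges of $U$ at $v$ only in $v$. During the other translations every node of $T_u$ is at least one unit higher than $v$. Hence every moving point is seen from $v$ with slope at least $1/\rho$, and avoids those edges by (ii).

During the first four translations $u$ is at horizontal distance at least $L\ge2n$ from $v$, so $T_u$ avoids the flag of $v$. Moreover, $vu$ has slope less than $1/n$, so it meets the flags of $u$ and $v$ only at its end-points. The last translation takes place in the plane of the flag of $v$. There $T_u$ stays to the right of the flag, and $vu$ stays below $T_u$ and to the right of the edges of the flag incident to $v$.\qed
\end{proof}

The number of steps in Theorem~\ref{th:spatial} is asymptotically optimal. Indeed, there are two crossing-free 3D drawings of an $n$-node path between which every crossing-free morph has $\Omega(n)$ steps~\cite{pole}, and every crossing-free drawing is two steps away from a grid drawing (see Section~\ref{se:concl}).

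\section{Three-Dimensional Morphs of Planar Tree Drawings}\label{se:main}

We now turn to planar input drawings and prove our main result.

\begin{theorem}\label{th:main}
Let $T$ be a tree with $n$ nodes and $\ell$ leaves, and let $\Gamma_0$ and $\Gamma_1$ be planar grid drawings of $T$, each of size at most $D$. They are joined by a crossing-free 3D grid morph with at most $50\log\ell+42\in O(\log n)$ steps and of size $O(\ell^{14}n^6D^{24})$.
\end{theorem}

We will cut $T$ recursively into \emph{pieces}. Each piece has a convex region and, for each input drawing, a \emph{standard drawing} inside that region. Five steps turn the standard drawing of a piece into copies of the standard drawings of at most three smaller pieces, placed in separate regions. We work with rational coordinates in a bounded part of space and scale up only at the end.

\paragraph{Room around a node.} Fix $\Gamma\in\{\Gamma_0,\Gamma_1\}$. If a node $u$ is at $(x,y,0)$ in $\Gamma$, let $p_u=(x,Dy+x)$. The points $p_u$ are integral, have distinct second coordinates, and define a crossing-free drawing of $T$ in $\mathbb R^2$. Let $\|\cdot\|$ be the maximum norm. In this section we set
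\[
N=D^2\qquad\text{and}\qquad\eps=\frac1{100\,nN^2}.
\]
Let $v$ be a node and let $p_v+(\xi,\eta)$ be a point of this drawing. Then:
\begin{enumerate}
\item[(G1)] $\|(\xi,\eta)\|<N$.
\item[(G2)] If the point is a node other than $v$, then $|\eta|\ge1$. Hence, if it is on an edge incident to $v$, then $|\xi|\le N|\eta|$.
\item[(G3)] If the point is a node other than $v$, or is on an edge not incident to $v$, then $\|(\xi,\eta)\|\ge1/(2N)$.
\end{enumerate}
To see (G3), let the point be on an edge $uw$. If $p_v,p_u,p_w$ are collinear, its distance from $p_v$ is at least that of $p_u$ or $p_w$. Otherwise $1\le|\det(p_u-p_v,p_w-p_u)|=|\det((\xi,\eta),p_w-p_u)|\le2N\|(\xi,\eta)\|$.

\begin{definition}
A \emph{fan} consists of a node $v$ of $T$, called its root, and of zero or more branches at $v$. A \emph{comb} consists of a path $v_0,v_1,\dots,v_{k+1}$, called its \emph{spine}, in which $k\ge0$ and each node is the parent of the next one, and of the fans $S_1,\dots,S_k$, where $S_i$ has root $v_i$ and includes all branches at $v_i$ but the one containing $v_{i+1}$. A \emph{piece} is a fan or a comb. The root of a fan and the two ends of the spine of a comb are \emph{pinned}.
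\end{definition}

\begin{definition}
An \emph{umbrella} with \emph{center} $c\in\mathbb R^2$, \emph{scale} $s>0$, and \emph{height} $h$ is a drawing of a fan in which the root $v$ is at a point of height less than $h$, called the \emph{apex}, and every other node $u$ is at $(c+s(p_u-p_v),\,h)$. The edges incident to $v$ are the \emph{ribs}, and the part at height $h$ is the \emph{canopy}. The umbrella is \emph{straight} if $c$ is the projection of the apex.
\end{definition}

An umbrella is crossing-free, since its canopy is a scaled copy of a crossing-free drawing and its ribs join the apex to distinct points of the plane $z=h$. A step between two umbrellas of the same fan interpolates their parameters, so it consists of umbrellas and is crossing-free as well. By (G3), a canopy has a hole around its center. The next lemma says that a much smaller umbrella fits through this hole without touching the ribs.

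\begin{lemma}\label{le:nest}
Let $U$ and $U'$ be straight umbrellas with scales $s$ and $s'$. Suppose that their apices are in the plane $y=0$ and have $x$-coordinates differing by $d>2N^2s'$. Then $U'$ avoids the apex and the ribs of $U$. If also $d\le s/(4N)$, then $U$ and $U'$ are disjoint.
\end{lemma}

\begin{proof}
Let $(\xi,\eta)$ be the offset from the center of $U$ of the projection of a point of $U'$. By (G1), $|\eta|<Ns'$ and $d-Ns'<|\xi|<d+Ns'$. Thus $|\xi|>N^2s'>N|\eta|$, and (G2) gives the first claim. Further, $\|(\xi,\eta)\|<2d$, and (G3) gives the second one.\qed
\end{proof}

A drawing of a comb is \emph{aligned} if the spine lies in the plane $y=0$, its nodes have increasing $x$-coordinates, and each $S_i$ is a straight umbrella. We write $(x_i,0,z_i)$, $s_i$, and $h_i$ for the apex, the scale, and the height of $S_i$. We say that a point of the spine at height $h_i$ is \emph{inside} $S_i$ if $|x-x_i|<s_i/(2N)$, and \emph{outside} $S_i$ if $|x-x_i|>Ns_i$.

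\begin{lemma}\label{le:aligned}
An aligned drawing is crossing-free if its umbrellas are pairwise disjoint and, for each $i$, every point of the spine at height $h_i$ is inside or outside $S_i$.
\end{lemma}

\begin{proof}
The spine is $x$-monotone, hence simple. By (G2), the ribs of $S_i$ meet the plane $y=0$ only at $v_i$. By (G1) and (G3), the canopy of $S_i$ contains no point that is inside or outside $S_i$.\qed
\end{proof}

Let $o=(0,0,0)$, $a=(-1,0,-1)$, and $b=(1,0,1)$.

\begin{definition}
A \emph{stack} is an aligned drawing of a comb in which $v_0$ is at $a$, $v_{k+1}$ is at $b$, and
\begin{enumerate}
\item[(S1)] $2\le z_1<h_1<z_2<h_2<\dots<z_k<h_k$;
\item[(S2)] $(x_k-x_i)+2(z_k-z_i)<s_i/(2N)$, for $i=1,\dots,k$.
\end{enumerate}
\end{definition}

In a stack, the spine climbs through the holes of the canopies, and its last edge comes back down through the same holes.

\begin{lemma}\label{le:stack}
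A step between two stacks of the same comb is crossing-free.
\end{lemma}

\begin{proof}
The conditions on a stack are linear in its parameters, so the step consists of stacks. We apply Lemma~\ref{le:aligned} to any of them. The umbrellas are disjoint by (S1). The only spine edges that can reach height $h_i$ are $v_iv_{i+1}$, for $i<k$, and $v_kv_{k+1}$. The former has $x_i\le x\le x_k$. The latter advances in $x$ by $(1-x_k)/(z_k-1)\le2$ per unit of descent, so its point at height $h_i$, if any, satisfies
\begin{equation}\label{eq:exit}
0\le x-x_i\le(x_k-x_i)+2(z_k-h_i).
\end{equation}
By (S2), these points are inside $S_i$.\qed
\end{proof}

\paragraph{Regions and standard drawings.} The \emph{region} of a fan is the pyramid $F$ and the \emph{region} of a comb is the tetrahedron $R$, where
\[
F=\{(x,y,z):\max(|x|,|y|)\le z\le5\},\qquad R=\{(x,y,z):16|y|\le z-x\le16(1-|x|)\}.
\]
The corners of $R$ are $a$, $b$, and $(0,\pm1,16)$. The \emph{standard drawing} $\Sigma(S)$ of a fan $S$ is the straight umbrella with apex $o$, scale $\eps$, and height $1$. The \emph{standard drawing} $\Sigma(K)$ of a comb $K$ is the stack with
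\[
x_i=i\eps^2,\qquad z_i=3+2i\eps^2,\qquad h_i=z_i+\eps^2,\qquad s_i=\eps;
\]
here (S2) holds as $5n\eps^2<\eps/(2N)$. Call two points \emph{close} if their distance in the maximum norm is at most $1/10$. All points close to $(0,0,3)$, $(0,0,4)$, or $(0,0,5)$ are in $R$. As $N\eps\le1/100$, each standard drawing lies in the region of its piece.

We use the following affine maps, where $q=(x,y,z)$:
\[
\varphi_\pm(q)=\Big(\frac{x\pm2z}4,\frac y4,z\Big),\quad
\psi(q)=\frac{q-a}8,\quad
\chi_-(q)=\frac{q+a}2,\quad
\chi_0(q)=\Big(\frac x{32},\frac y{32},z\Big),\quad
\chi_+(q)=\frac{q+b}2.
\]
Each of them carries umbrellas to umbrellas. We also use the convex sets
\[
R_-=R\cap\{x\le0,\ z\le-17x\},\qquad R_0=\chi_0(F),\qquad R_+=R\cap\{x\ge0,\ z\le17x\}.
\]

\begin{observation}\label{ob:regions}
The sets $\varphi_-(F)$ and $\varphi_+(F)$ lie in $F$ and share only $o$. The set $\psi(R)$ lies in $F$. The sets $R_-$, $R_0$, and $R_+$ lie in $R$, any two of them share only $o$, and $\chi_\pm(R)\subseteq R_\pm$.
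\end{observation}

\begin{proof}
The inclusions are checked on the corners of $F$ and $R$. On $\varphi_\pm(F)$ we have $\pm x\ge z/4\ge0$, and on $R_0$ we have $z\ge32|x|$. Hence a common point of any of the pairs in the statement has $x=0$ and $z\le0$. The only such point of $F$ or $R$ is $o$.\qed
\end{proof}

A morph of a piece is \emph{confined} if it is crossing-free, stays in the region of the piece, and does not move the pinned nodes. The next three lemmas are proved in Sections~\ref{ss:fan}--\ref{ss:comb}. In each of them, every node ends every step at a point of $\eps^6\mathbb Z^3$, or at the image of such a point under a map named in the statement. This will be evident from the constructions, since $1/\eps$ is an integer multiple of $4$.

\begin{lemma}\label{le:fan}
Let the branches of a fan $S$ be partitioned between two fans $S_-$ and $S_+$. There is a confined $5$-step morph of $S$ from $\Sigma(S)$ to $\varphi_-(\Sigma(S_-))\cup\varphi_+(\Sigma(S_+))$.
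\end{lemma}

\begin{lemma}\label{le:single}
Let $S$ be a fan with one branch, and let $K$ be the same tree, regarded as a comb whose spine goes from the root of $S$ to a leaf. There is a confined $5$-step morph of $S$ from $\Sigma(S)$ to $\psi(\Sigma(K))$.
\end{lemma}

\begin{lemma}\label{le:comb}
Let $K$ be a comb with spine $v_0,\dots,v_{k+1}$, and let $1\le m\le k$. Let $K_-$ and $K_+$ be the combs with spines $v_0,\dots,v_m$ and $v_m,\dots,v_{k+1}$. There is a confined $5$-step morph of $K$ from $\Sigma(K)$ to $\chi_-(\Sigma(K_-))\cup\chi_0(\Sigma(S_m))\cup\chi_+(\Sigma(K_+))$.
\end{lemma}

We now derive Theorem~\ref{th:main} from these lemmas.

\paragraph{The decomposition.} The \emph{weight} of a piece is the number of leaves of $T$ that belong to it and are not pinned. A piece of weight $0$ is a single node or a bare spine, so its standard drawing does not depend on $\Gamma$. Starting from the fan $T$, we give \emph{sub-pieces} to every piece of weight $w>0$, as follows.
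\begin{itemize}
\item A fan with at least two branches is split as in Lemma~\ref{le:fan}. If some branch has weight at least $w/3$, it forms $S_-$ alone. Otherwise, we add branches to $S_-$ until its weight reaches $w/3$. Each of $S_-$ and $S_+$ then has one branch or has weight at most $2w/3$.
\item A fan with one branch becomes a comb as in Lemma~\ref{le:single}. For $i\ge1$, we let $v_{i+1}$ be a child of $v_i$ whose subtree has the most leaves. Then every branch of every $S_i$ has weight at most $w/2$.
\item A comb is split as in Lemma~\ref{le:comb}, at the least $m$ such that $S_1,\dots,S_m$ have total weight at least $w/2$. Then $K_-$ and $K_+$ have weight at most $w/2$.
\end{itemize}
This decomposition depends only on $T$. Consider a chain of pieces that starts at $T$, each piece being a sub-piece of the previous one. Weights never increase along it. They at least halve from one fan with one branch to the next, so there are at most $1+\log\ell$ such fans. Hence each of the following links occurs at most $1+\log\ell$ times: from a fan to a fan with one branch, from a fan to a comb, and from a comb to a fan. Every other link starts from a positive weight and multiplies it by at most $2/3$, so there are at most $1+2\log\ell$ of these. Altogether, a chain has at most $5\log\ell+4$ links.

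\paragraph{The morph.} Let $\Sigma_0(P)$ and $\Sigma_1(P)$ be the standard drawings of a piece $P$ defined from $\Gamma_0$ and $\Gamma_1$. We claim that, if every chain starting at $P$ has at most $d$ links, then a confined morph with at most $10d$ steps leads from $\Sigma_0(P)$ to $\Sigma_1(P)$.

If $P$ has weight $0$, the two drawings coincide. Otherwise, apply the appropriate one of Lemmas~\ref{le:fan}--\ref{le:comb} for $\Gamma_0$. Each sub-piece $P'$ is now drawn as $A(\Sigma_0(P'))$, where $A$ is the map that the lemma assigns to $P'$. Take the morph of $P'$ given by induction and apply $A$ to it. Run these morphs simultaneously, padding the shorter ones with idle steps. Each of them is crossing-free by Observation~\ref{ob:basic}(b). By Observation~\ref{ob:regions}, they stay in the region of $P$, and two of them share only the point $o$, where their common pinned node rests. The pinned nodes of $P$ are pinned in the sub-pieces, so they do not move. Each $P'$ is now drawn as $A(\Sigma_1(P'))$, and the same lemma for $\Gamma_1$, run backwards, leads to $\Sigma_1(P)$. This proves the claim.

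Next, we put the morph of $T$ on the grid. At the end of each step, every node is at the image of a point of $\eps^6\mathbb Z^3$ under the composition of the maps along a chain. The coefficients of $\chi_\pm$, $\varphi_\pm$, $\psi$, and $\chi_0$ are integer multiples of $2^{-1}$, $2^{-2}$, $2^{-3}$, and $2^{-5}$, respectively. In particular, they do not involve $\eps$. Along a chain, these exponents add up, in absolute value, to at most
\[
(2+3+5)(1+\log\ell)+2(1+2\log\ell)=14\log\ell+12.
\]
Hence, multiplying all coordinates by $Q=\eps^{-6}\,2^{\lfloor14\log\ell\rfloor+12}$ gives a grid morph from $Q\Sigma_0(T)$ to $Q\Sigma_1(T)$. It lies in $QF$, so its size is in $O(Q)=O(\ell^{14}n^6D^{24})$.

Finally, the projection of $Q\Sigma_i(T)$ is the image of $\Gamma_i$ under an affine map of the plane whose linear part is triangular with positive diagonal. By Observation~\ref{ob:basic}(c), the step $\langle\Gamma_i,Q\Sigma_i(T)\rangle$ has a crossing-free projection, for $i=0,1$. With these two steps, the morph from $\Gamma_0$ to $\Gamma_1$ has at most $10(5\log\ell+4)+2$ steps. Theorem~\ref{th:main} thus follows from the three lemmas.

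\subsection{Proof of Lemma~\ref{le:fan}}\label{ss:fan}

Both $S_-$ and $S_+$ remain umbrellas with apex $o$ and center on the $x$-axis. We raise the canopy of $S_+$, shrink it, lower it through the hole of $S_-$, and take it out between the ribs of $S_-$. The following table lists the $x$-coordinate of the center, the scale, and the height.
\[
\begin{array}{c|cccccc}
&\Delta_0&\Delta_1&\Delta_2&\Delta_3&\Delta_4&\Delta_5\\\hline
S_-\ &\ (0,\eps,1)\ &\ (0,\eps,1)\ &\ (0,\eps,1)\ &\ (0,\eps,1)\ &\ (-\frac12,\eps,1)\ &\ (-\frac12,\frac\eps4,1)\\[2pt]
S_+\ &(0,\eps,1)&(0,\eps,2)&(0,\eps^2,2)&(0,\eps^2,\frac12)&(\frac14,\eps^2,\frac12)&(\frac12,\frac\eps4,1)
\end{array}
\]
The drawings $\Delta_0$ and $\Delta_5$ are the required ones. All six drawings lie in $F$, hence so does the morph. We show that the two umbrellas never share a point other than $o$.
\begin{enumerate}
\item During $\langle\Delta_0,\Delta_1\rangle$, the projection of $S$ is constant and crossing-free.
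\item During $\langle\Delta_1,\Delta_2\rangle$, the canopy of $S_+$ is higher than $S_-$. The projection of each rib of $S_+$ stays within its projection in $\Delta_0$, so it meets the projection of $S_-$ only at the origin.
\item During $\langle\Delta_2,\Delta_3\rangle$, the points of $S_+$ satisfy $\|(x,y)\|\le2N\eps^2z$ by (G1), and those of $S_-$ satisfy $\|(x,y)\|\ge\eps z/(2N)$ by (G3). As $4N^2\eps<1$, a common point has $z=0$.
\item During $\langle\Delta_3,\Delta_4\rangle$, all of $S_+$ is lower than the canopy of $S_-$. Its points satisfy $|y|\le2N\eps^2z$, whereas the ribs of $S_-$ satisfy $|y|\ge\eps z$ by (G2). Again, a common point has $z=0$.
\item During $\langle\Delta_4,\Delta_5\rangle$, apart from $o$, we have $x<0$ on $S_-$ and $x>0$ on $S_+$.\qed
\end{enumerate}

\subsection{Proof of Lemma~\ref{le:single}}\label{ss:single}

Let $v_0,\dots,v_{k+1}$ be the spine of $K$, and let $S_{k+1}$ consist of $v_{k+1}$ alone. Write $z_i=3+2i\eps^2$, for $i=1,\dots,k+1$. We define five drawings, all with $v_0$ at $a$.
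\begin{itemize}
\item $\Delta_1$ is the umbrella of $S$ with apex $a$, center $(0,0)$, scale $\eps$, and height $3$.
\item $\Delta_2$ is obtained by translating each $S_i$, including its root, vertically to height $z_i$.
\item $\Delta_3$ is obtained by translating each $S_i$ horizontally, so that $v_i$ is at $(i\eps^2,0,z_i)$.
\item $\Delta_4$ is obtained by raising all nodes not on the spine by $\eps^2$.
\item $\Delta_5=\Sigma(K)$ is obtained by moving $v_{k+1}$ to $b$.
\end{itemize}
The morph is $\langle\Sigma(S),\psi(\Delta_1),\dots,\psi(\Delta_5)\rangle$. In each $\Delta_j$, every node is at $a$, at $b$, or close to $(0,0,3)$. Hence $\Delta_j\subseteq R$, and the morph stays in $F$. The root stays at $\psi(a)=o$. The first step joins two umbrellas of $S$, so it is crossing-free. By Observation~\ref{ob:basic}(b), it remains to examine $\langle\Delta_1,\dots,\Delta_5\rangle$.

During $\langle\Delta_1,\Delta_2\rangle$, the projection of $T_{v_1}$ is constant and crossing-free. Apart from $v_1$, the edge $v_0v_1$ is lower than all of $T_{v_1}$.

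During $\langle\Delta_2,\Delta_3\rangle$, the fans $S_i$ move rigidly in distinct horizontal planes. The interiors of the spine edges lie in distinct components of the complement of these planes.

After $\Delta_3$, the drawing is aligned and the umbrellas occupy disjoint ranges of heights. The edge $v_0v_1$ is lower than every canopy. The nodes $v_1,\dots,v_{k+1}$ always satisfy $x>0$ and $x+z\le3+3n\eps^2$, since their positions in $\Delta_3$ and the point $b$ do. So every point of the spine at height $h_i>3$ has $0<x\le3n\eps^2$. It is inside $S_i$, since $0<x_i\le n\eps^2$ and $3n\eps^2<\eps/(2N)$. Lemma~\ref{le:aligned} completes the proof.\qed

\subsection{Proof of Lemma~\ref{le:comb}}\label{ss:comb}

We divide the indices $1,\dots,k$ into the \emph{left group} ($i<m$), the \emph{middle group} ($i=m$), and the \emph{right group} ($i>m$). The left and the right group may be empty. We shrink the groups until each fits through the holes of the previous ones, reverse their vertical order, and pull them apart. Let $\Delta_0=\Sigma(K)$. We define five more aligned drawings, all with $v_0$ at $a$ and $v_{k+1}$ at $b$.
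\begin{itemize}
\item $\Delta_1$ has the following parameters.
\[
\begin{array}{c|cccc}
&x_i&z_i&h_i&s_i\\\hline
i<m\ &(i-m)\eps^2&\quad3+2(i-m)\eps^2\quad&\ z_i+\eps^2\ &\ \eps\\
i=m\ &0&3&z_i+\eps^6&\ \eps^3\\
i>m\ &\ \eps^4+(i-m)\eps^6&3+2(i-m)\eps^6&z_i+\eps^6&\ \eps^5
\end{array}
\]
\item $\Delta_2$ is obtained by setting $z_m=0$. This moves $v_m$ to $o$ and leaves its canopy in place.
\item $\Delta_3$ is obtained by adding $2$ to $z_i$ and $h_i$, for all $i<m$, and adding $1$ to $h_m$.
\item $\Delta_4$ is obtained by subtracting $1/2$ from $x_i$, for all $i<m$, and adding $1/2$ to $x_i$, for all $i>m$.
\item $\Delta_5$ is the final drawing in the statement.
\end{itemize}
In $\Delta_0,\dots,\Delta_3$, every node is at $a$, $o$, or $b$, or is close to $(0,0,3)$, $(0,0,4)$, or $(0,0,5)$. In $\Delta_4$, the non-pinned nodes of $K_-$, $S_m$, and $K_+$ are close to $(-\frac12,0,5)$, $(0,0,4)$, and $(\frac12,0,3)$, respectively. Hence these three pieces lie in $R_-$, $R_0$, and $R_+$, respectively. By Observation~\ref{ob:regions}, the same is true in $\Delta_5$. In particular, the morph $\langle\Delta_0,\dots,\Delta_5\rangle$ stays in $R$. We prove that it is crossing-free.

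\smallskip\noindent\textbf{Claim 1.} \emph{The step $\langle\Delta_0,\Delta_1\rangle$ is crossing-free.}

\begin{proof}
The drawing $\Delta_1$ satisfies (S1). The left-hand side of (S2) is at most $5n\eps^2$, $2\eps^4$, and $5n\eps^6$ in the left, middle, and right group, respectively. In each case this is at most $5n\eps s_i<s_i/(2N)$. So $\Delta_1$ is a stack, and Lemma~\ref{le:stack} applies.\qed
\end{proof}

\noindent\textbf{Claim 2.} \emph{During $\langle\Delta_1,\dots,\Delta_4\rangle$, for each $i\ge m$, every point of the spine of $K_-$ at height $h_i$ is outside $S_i$.}

\begin{proof}
We always have $h_i>3$, $x_i\ge0$, and $Ns_i\le N\eps^3<\eps^2/2$. During $\langle\Delta_1,\Delta_2\rangle$ the spine of $K_-$ has no point higher than $3$. The same holds later if $m=1$. Otherwise, from $\Delta_2$ on, $v_m$ is at $o$, while $x_{m-1}\le-\eps^2$ and $z_{m-1}\le5$. A point of the edge $v_{m-1}v_m$ higher than $3$ therefore has $x\le\frac35x_{m-1}<-\eps^2/2$. The earlier points of the spine have $x\le x_{m-1}$.\qed
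\end{proof}

\noindent\textbf{Claim 3.} \emph{The morph $\langle\Delta_1,\Delta_2,\Delta_3\rangle$ is crossing-free.}

\begin{proof}
We verify the conditions of Lemma~\ref{le:aligned}. The values $x_i$ and $s_i$ are constant during this morph. Two umbrellas of the same group occupy disjoint ranges of heights. For $i<m\le j$, we have $\eps^2\le x_j-x_i\le n\eps^2$, $s_i=\eps$, and $s_j\le\eps^3$. For $i=m<j$, we have $\eps^4\le x_j-x_i\le2\eps^4$, $s_i=\eps^3$, and $s_j=\eps^5$. In both cases $2N^2s_j<x_j-x_i\le s_i/(4N)$, so $S_i$ and $S_j$ are disjoint by Lemma~\ref{le:nest}.

Now fix $i$, let $g$ be the first index of its group, and consider a point of the spine at height $h_i$.
\begin{itemize}
\item Suppose that it lies between $v_g$ and $v_k$. Then $|x-x_i|\le x_k-x_g<s_g/(2N)=s_i/(2N)$, by (S2) for $\Delta_1$. So the point is inside $S_i$.
\item Suppose that it lies on $v_kv_{k+1}$. Then $z_k\ge h_i\ge2$, so (\ref{eq:exit}) holds. During the morph $h_i$ never decreases and, as $k\ge m$, $z_k$ never increases. The right-hand side of (\ref{eq:exit}) is thus at most its value in $\Delta_1$, and the point is inside $S_i$.
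\item Suppose that it lies between $v_0$ and $v_g$. Both ends of the edge $v_{g-1}v_g$ are lower than $h_i$, unless $i=m$. Hence $i\ge m$ and the point is on the spine of $K_-$. By Claim~2, it is outside $S_i$.\qed
\end{itemize}
\end{proof}

\noindent\textbf{Claim 4.} \emph{The morph $\langle\Delta_3,\Delta_4,\Delta_5\rangle$ is crossing-free.}

\begin{proof}
In each of $\Delta_3$, $\Delta_4$, and $\Delta_5$, the drawing of $K_\pm$ is the image of a stack under $\chi_\pm$. For $\Delta_5$ this is the definition. For $\Delta_3$ and $\Delta_4$, note that $\chi_\pm^{-1}$ sends the ends of the spine to $a$ and $b$, and sends heights at least $2$ to heights at least $2$. The rest of (S1), as well as (S2), is inherited from $\Delta_1$: the umbrellas of a group have been translated together, $\chi_\pm^{-1}$ doubles both sides of (S2), and replacing $k$ by $m-1$ only decreases its left-hand side. By Lemma~\ref{le:stack} and Observation~\ref{ob:basic}(b), neither $K_-$ nor $K_+$ crosses itself. Nor does $S_m$, which remains an umbrella.

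During $\langle\Delta_4,\Delta_5\rangle$, the three pieces stay in the convex sets $R_-$, $R_0$, and $R_+$. So they meet only at $o$, the position of $v_m$.

Consider $\langle\Delta_3,\Delta_4\rangle$. The drawing is aligned, so the spine is simple and meets the ribs only at their apices. The left umbrellas are higher than $4.9$, hence they are above all of $S_m$ and $K_+$. The spine of $K_-$ avoids the middle and right canopies, by Claim~2. Thus $K_-$ meets $S_m\cup K_+$ only at $v_m$. The canopy of $S_m$ is higher than $4$, hence it is above all of $K_+$. Finally, for $j>m$ we have $x_j-x_m\ge\eps^4>2N^2s_j$, so $S_j$ avoids the ribs of $S_m$ by Lemma~\ref{le:nest}. Thus $S_m$ meets $K_+$ only at $v_m$.\qed
\end{proof}

Claims 1, 3, and 4 prove Lemma~\ref{le:comb}, and with it Theorem~\ref{th:main}.

\section{Conclusions and Open Problems}\label{se:concl}

We showed that a 3D grid of polynomial volume suffices to morph between two planar grid drawings of a tree in $O(\log n)$ steps, and between two crossing-free 3D grid drawings in $O(n)$ steps.

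As in the planar setting of~\cite{smallgrid}, these results can be restated without reference to a grid. Let the \emph{resolution} of a crossing-free drawing be its diameter divided by the least distance between two objects, nodes or edges, that have no node in common. Two points have to be addressed.

First, the input need not be on the grid. Following~\cite{smallgrid}, scale a drawing of resolution $r$ so that this least distance is $2$, and then move every node to a nearest grid point. No point moves by more than $\sqrt3/2$, so all these distances stay at least $2-\sqrt3$. The two steps are crossing-free, have resolution $O(r)$, and end in a grid drawing of size $O(r)$, which is planar if the given drawing was.

Second, the resolution does not deteriorate in the middle of a step.

\begin{lemma}\label{le:res}
There is a constant $c$ such that, in a crossing-free step between two grid drawings of size at most $L$, where $L\ge2$, every drawing has resolution at most $L^c$.
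\end{lemma}

\begin{proof}
Translating either of the two drawings only translates the drawings in between. So we may assume that both lie in $[0,L]^3$, and the diameter is always at most $\sqrt3L$. Fix two objects with no node in common, regarding a node as a degenerate segment. Let $\omega\in\mathbb Z^{24}$ list the initial and final coordinates of their end-points, and let $\delta(\omega)>0$ be their minimum distance during the step.

The relation $t=\delta(\omega)$ is expressed by one fixed first-order formula over the reals with integer coefficients. By quantifier elimination (see, e.g.,~\cite{bpr}), it is equivalent to a Boolean combination of sign conditions on finitely many fixed polynomials in $\mathbb Z[\omega,t]$. Substitute the given $\omega$. Exactly one value of $t$ satisfies the relation, so some of the resulting polynomials in $t$ vanishes at $\delta(\omega)$ without being identically zero. Its coefficients are integers of absolute value at most $B\in L^{O(1)}$. By Cauchy's bound, its non-zero roots have absolute value at least $1/(B+1)$.\qed
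\end{proof}

Consequently, any two planar drawings of an $n$-node tree with resolution at most $r$ are joined by a crossing-free 3D morph with $O(\log n)$ steps whose resolution is polynomial in $r$ at every instant. The same holds for crossing-free 3D drawings, with $O(n)$ steps.

Some questions remain. We have no super-constant lower bound to set against Theorem~\ref{th:main}: do $o(\log n)$ steps suffice on a grid of polynomial volume? Can $O(\log n)$ steps be achieved on a grid as small as the one of~\cite{small3d}? Does Theorem~\ref{th:main} extend to outerplanar or series-parallel graphs?

\begin{thebibliography}{10}

\bibitem{alamdari}
S.~Alamdari, P.~Angelini, F.~Barrera-Cruz, T.~M. Chan, G.~Da~Lozzo, G.~Di~Battista, F.~Frati, P.~Haxell, A.~Lubiw, M.~Patrignani, V.~Roselli, S.~Singla, and B.~T. Wilkinson.
How to morph planar graph drawings.
\emph{SIAM J. Comput.}, 46(2):824--852, 2017.

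\bibitem{pole}
E.~Arseneva, P.~Bose, P.~Cano, A.~D'Angelo, V.~Dujmovi\'c, F.~Frati, S.~Langerman, and A.~Tappini.
Pole dancing: 3D morphs for tree drawings.
\emph{J. Graph Algorithms Appl.}, 23(3):579--602, 2019.

\bibitem{small3d}
E.~Arseneva, R.~Gangopadhyay, and A.~Istomina.
Morphing tree drawings in a small 3D grid.
\emph{J. Graph Algorithms Appl.}, 27(4):241--279, 2023.

\bibitem{smallgrid}
F.~Barrera-Cruz, M.~Borrazzo, G.~Da~Lozzo, G.~Di~Battista, F.~Frati, M.~Patrignani, and V.~Roselli.
How to morph a tree on a small grid.
arXiv:1909.07093, 2019.

\bibitem{schnyder}
F.~Barrera-Cruz, P.~Haxell, and A.~Lubiw.
Morphing Schnyder drawings of planar triangulations.
arXiv:1411.6186, 2014.

\bibitem{bpr}
S.~Basu, R.~Pollack, and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}.
Springer, 2nd edition, 2006.

\bibitem{boxes}
T.~Biedl, A.~Lubiw, and J.~Spalding-Jamieson.
Morphing planar graph drawings via orthogonal box drawings.
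In \emph{GD 2024}, volume 320 of \emph{LIPIcs}, article 40, 2024.

\bibitem{through3d}
K.~Buchin, W.~Evans, F.~Frati, I.~Kostitsyna, M.~L\"offler, T.~Ophelders, and A.~Wolff.
Morphing planar graph drawings through 3D.
\emph{Computing in Geometry and Topology}, 2(1), 2023.

\bibitem{cairns}
S.~S. Cairns.
Deformations of plane rectilinear complexes.
\emph{Amer. Math. Monthly}, 51(5):247--252, 1944.

\bibitem{st}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. Syst. Sci.}, 26(3):362--391, 1983.

\bibitem{thomassen}
C.~Thomassen.
Deformations of plane graphs.
\emph{J. Combin. Theory Ser. B}, 34(3):244--257, 1983.

\end{thebibliography}

\end{document}
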